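\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{define}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{examp}[proposition]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\identity}{{\mathbb I}}
\newcommand{\allone}{{\mathbb J}}
\newcommand{\X}{{\mathfrak X}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wl}{\operatorname{WL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

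\title{Proper Jordan schemes exist for almost all orders and for no prime order.
Two models, an arithmetic obstruction, remaining cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Jordan scheme is a partition of a complete graph into spanning subgraphs whose
adjacency matrices, together with the identity matrix, span a space closed under
the product \(A*B=\frac12(AB+BA)\). It is proper if it is not the symmetrization
of an association scheme. Klin, Muzychuk and Reichard answered a question of
Cameron by constructing proper Jordan schemes of certain special orders.

Here the question is posed for each order separately, and it is settled outside
an explicit set of density zero. Every Jordan scheme of prime order is shown to
be an association scheme. The proof does not need symmetric relations, so it
extends the theorem of Hanaki and Uno that association schemes of prime order
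are commutative.

In the other direction, a proper Jordan scheme of order \(n\) exists whenever
there is a non-cyclic group of order \(n\) and \(n\) is not of the form \(pq\)
or \(2pq\) with \(p,q\) prime. For almost all \(n\) there are nearly
exponentially many proper schemes of order \(n\), and there is a
vertex-transitive one.
\end{abstract}

\section{Introduction}

The \emph{Jordan product} of two square matrices is
\[
A*B=\tfrac12(AB+BA).
\]
It is commutative, and the product of two symmetric matrices is symmetric. For
this reason Shah \cite{Sha59} proposed to use it in place of the usual product
in the axioms of a symmetric association scheme. The resulting structures are
now called \emph{Jordan schemes} (JS's).

One way to obtain a JS is to take an association scheme (AS), not necessarily
commutative, and to merge each basic relation with its transpose. A JS which
does not arise in this way is called \emph{proper}. Cameron \cite{Cam03} asked
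whether proper JS's exist; see also \cite{Bai04}.

Klin, Muzychuk and Reichard \cite{KliMR19,MuzRK22} showed that they do. Their
infinite series have orders \(l(q+1)\), where \(q\) is a prime power and
\(l\mid q-1\), and orders \(\binom{3^d+1}{2}\). Hanaki and Yoshikawa
\cite{HanY25} added examples of orders 16 and 32, and Suda \cite{Sud26} added
examples of some orders \(2(q^2+q+1)\). On the negative side, \cite{KliMR19}
excludes the orders \(n\le 11\) and \(n=13\), partly by computer, and names 17
as a further target. To our knowledge only finitely many orders have been
excluded so far.

This leaves the basic existence problem: for which \(n\) is there a proper JS of
order \(n\)? Our main result is the following. Here \(\varphi\) is Euler's
function and \(\gamma\) is Euler's constant.

\begin{theorem}\label{main}
\begin{enumerate}
\item Every JS of prime order is an AS, and its non-reflexive basic graphs all
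have the same valency. In particular, there is no proper JS of prime order.
\item Let \(\gcd(n,\varphi(n))>1\). Assume that \(n\) is not of the form \(pq\)
or \(2pq\), where \(p,q\) are primes, possibly equal and possibly even. Then
there is a proper JS of order \(n\).
\item The orders of proper JS's have natural density 1. More precisely, at most
\[
(e^{-\gamma}+o(1))\,\frac{x}{\log\log\log x}
\]
positive integers \(n\le x\) are not such orders.
\end{enumerate}
\end{theorem}

The condition \(\gcd(n,\varphi(n))>1\) says exactly that some group of order
\(n\) is not cyclic. For a typical order much more than existence holds.

\begin{theorem}\label{typical}
Let \(\omega(n)\) be any positive function tending to infinity. For all \(n\) in
a set of natural density 1:
\begin{enumerate}
\item there are at least \(2^{n/\omega(n)}\) pairwise non-isomorphic proper JS's
of order \(n\);
\item there is a proper JS of order \(n\) whose automorphism group contains a
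regular subgroup.
\end{enumerate}
\end{theorem}

Section \ref{prelim} fixes the notation. Section \ref{first} presents one small
object, a proper JS of order 27. It is the first member of the model ``Ring of
islands'' of Section \ref{ring}, which covers almost every order divisible by 8
or by an odd square greater than 1. Square-free orders need a second model,
``Archipelago'', given in Section \ref{arch}. Parts (b) and (c) of Theorem
\ref{main} are deduced in Section \ref{orders}, and Theorem \ref{typical} in
Section \ref{many}.

Section \ref{prime} treats prime orders and can be read independently. The
origins of the ideas are recorded in Section \ref{history}. The orders which
remain undecided are listed in Section \ref{discussion}. No proof below relies
on a computer.

\section{Preliminaries}\label{prelim}

Let \(\Omega\) be a set of \(n\) points. We write \(\identity\) and \(\allone\)
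for the identity and the all-one matrix, and \(A\circ B\) for the entrywise
product.

\begin{define}
A \emph{Jordan scheme} \(\X\) of order \(n\) is a partition of \(\Omega^2\) into
symmetric relations, one of them the identity relation, whose adjacency matrices
\(A_0=\identity,A_1,\dots,A_d\) span a space \(\cJ\) closed under \(*\).
\end{define}

The relations are called \emph{basic relations} or \emph{colors}, the \(A_a\)
are the \emph{basic matrices}, and \(d+1\) is the \emph{rank}. The structure
constants of \(*\) in this basis are the \emph{intersection numbers}. Each basic
graph is regular, because \(A_a^2\in\cJ\) has constant diagonal. If the identity
relation is only required to be a union of colors, we speak of a \emph{Jordan
configuration}. An isomorphism may permute the colors.

A \emph{coherent algebra} is a matrix algebra which contains \(\identity\) and
\(\allone\) and is closed under transposition and \(\circ\). The smallest one
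containing \(\cJ\) is denoted by \(\wl(\X)\). A JS or a Jordan configuration is
\emph{non-proper} if \(\cJ\) is the set of symmetric matrices of some coherent
algebra, and \emph{proper} otherwise. We use the following standard test, cf.\
\cite{MuzRK22}.

\begin{lemma}\label{test}
If \(\wl(\X)\) contains a symmetric matrix which is not constant on some color
of \(\X\), then \(\X\) is proper.
\end{lemma}
\begin{proof}
If \(\cJ\) is the symmetric part of a coherent algebra, this algebra contains
\(\wl(\X)\). Hence all symmetric matrices of \(\wl(\X)\) lie in \(\cJ\).
\end{proof}

Three simple sources of JS's will be needed.
\begin{itemize}
\item The orbits of a permutation group on unordered pairs \(\{\alpha,\beta\}\),
with \(\alpha=\beta\) allowed, form a non-proper Jordan configuration. Indeed,
they span the symmetric part of the centralizer algebra. For a transitive group
this is a JS.
\item The \emph{polygon scheme} \({\mathfrak P}_m\), \(m\ge3\), colors a pair
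\(s,s'\in\Z_m\) by \(\pm(s'-s)\). It is a symmetric AS, and its basic matrices
are polynomials in the adjacency matrix of the \(m\)-gon.
\item If \({\mathfrak Y}\) is a JS, then so is the direct product
\({\mathfrak P}_m\otimes{\mathfrak Y}\). This follows from the identity
\((X\otimes Y)*(X'\otimes Y')=XX'\otimes(Y*Y')\) for commuting \(X,X'\).
\end{itemize}

\section{Proper Jordan scheme \(J_{27}\): A first look}\label{first}

Take three copies of \(\Z_3^2\), numbered by \(j\in\Z_3\), and call them
\emph{islands}. A point is written as \((j,x)\) with \(x=(x_1,x_2)\). Two points
of one island get one of four colors, according to which of the sets
\[
\{(0,0)\},\qquad \{\pm(1,0),\pm(0,1)\},\qquad \{\pm(1,1)\},\qquad\{\pm(1,-1)\}
\]
contains their difference. The points \((j,x)\) and \((j+1,y)\) get one of three
\emph{bridge} colors, namely \(x_2+y_1\in\Z_3\). The result is a non-proper JS
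of rank 7 with valencies \(1,4,2,2,6,6,6\).

Now change one sign: for \((2,x)\) and \((0,y)\) use the color \(x_2-y_1\). Call
the new color graph \(J_{27}\). We shall see that it is a JS with the same
intersection numbers. However, consider the commutator of two bridge matrices on
the pairs with difference \(\pm(1,1)\). It is non-zero on these pairs in islands
1 and 2, and it vanishes on them in island 0. So the entrywise square of the
commutator splits a color, and \(J_{27}\) is proper.

The reason is that each end of a bridge orients one coordinate of an island. The
Jordan product does not see this orientation, while the usual product does. The
next section proves all these claims in general.

\section{General formulation of the model ``Ring of islands''}\label{ring}

Let either \(q\ge3\) be any integer and \(e=1\), or let \(q=4\) and \(e=2\). Put
\[
B=\{(x_1,x_2)\in\Z_q^2\mid x_1\equiv x_2 \pmod e\}.
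\]
This is a group of order \(q^2/e\). Let \(v\ge3\) and \(\Omega=\Z_v\times B\).
Choose a sign \(\eps_j=\pm1\) for each island \(\{j\}\times B\). The color graph
\({\mathfrak R}_\eps\) has three kinds of colors.
\begin{itemize}
\item The points \((j,x)\), \((j,y)\) are colored by the orbit of \(y-x\) under
the group generated by \(\delta\mapsto-\delta\) and
\((\delta_1,\delta_2)\mapsto(\delta_2,\delta_1)\).
\item The points \((j,x)\), \((j+1,y)\) are colored by
\(a=x_2+\eps_{j+1}y_1\in\Z_q\). The symmetric matrix of this bridge color is
denoted by \(T_a\).
\item The points \((j,x)\), \((k,y)\), where \(j,k\) are at distance at least 2
in the \(v\)-gon, are colored by this distance together with \(x_1+y_1\)
modulo \(e\).
\end{itemize}

\begin{proposition}\label{ringJS}
\begin{enumerate}
\item If all signs are \(+1\), then \({\mathfrak R}_\eps\) is a non-proper JS.
\item For every choice of signs, \({\mathfrak R}_\eps\) is a JS with the same
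intersection numbers.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For each family \(c=(c_j)_{j\in\Z_v}\) of elements of \(\Z_q\) which are
all congruent modulo \(e\), put
\[
t_c(j,x)=(j,\,x+(-c_{j-1},c_j)).
\]
Put also \(\rho(j,x)=(j+1,x)\) and \(\tau(j,(x_1,x_2))=(-j,(x_2,x_1))\). These
permutations preserve every color. We check that the group they generate is
transitive on the unordered pairs of each color. Using \(\rho\), it suffices to
compare pairs which lie in the same islands.

The maps \(t_c\) induce all translations of island 0, and \(\tau\) interchanges
the two coordinates there. This settles the colors of the first kind.

Now let \((j,x),(k,y)\) and \((j,x+b),(k,y+b')\) have the same color, with
\(j\ne k\). We need \(c\) such that
\[
(-c_{j-1},c_j)=b,\qquad (-c_{k-1},c_k)=b'.
\]
If \(k=j+1\), these equations involve three distinct indices. They are
compatible because \(b_2+b'_1=0\). If \(j,k\) are not adjacent, they involve
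four distinct indices. In both cases \(b_1,b_2,b_1',b_2'\) are congruent modulo
\(e\), so \(c\) exists.

(b) We define an operator \(O_j\) on the complex functions on \(B\). If
\(\eps_j=1\), it is the identity. If \(\eps_j=-1\), it sends each character of
\(B\) that depends only on \(x_1\) to its complex conjugate, and it fixes all
other characters. It permutes an orthogonal basis and commutes with complex
conjugation, so it is a real orthogonal matrix. It has three properties.
\begin{itemize}
\item It sends a function \(F(x_1)\) to \(F(\eps_jx_1)\). In particular, it
fixes the functions of \(x_1\) modulo \(e\).
\item It fixes every function of \(x_2\). Indeed, a character which depends only
on \(x_1\), and also only on \(x_2\), is trivial on a subgroup of index
\(e\le2\), and hence is real.
\item It commutes with the colors inside the island. Their matrices are diagonal
in the basis of characters, with equal eigenvalues on conjugate characters.
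\end{itemize}

Conjugate the basic matrices of the scheme in (a) by \(O=\bigoplus_jO_j\). The
colors of the first and third kinds do not change. The block \((j,j+1)\) of the
bridge color \(a\) is \(\sum_s u_sw_{a-s}^T\), where \(u_s\) and \(w_s\) are the
indicator vectors of \(x_2=s\) and \(y_1=s\). It becomes
\(\sum_s u_sw_{\eps_{j+1}(a-s)}^T\), which is the corresponding block of
\(T_a\). So we obtain exactly the basic matrices of \({\mathfrak R}_\eps\).
Conjugation preserves the Jordan product, and the claim follows.
\end{proof}

\begin{theorem}\label{ringproper}
If the signs \(\eps_j\) are not all equal, then \({\mathfrak R}_\eps\) is proper.
\end{theorem}

\begin{proof}
A path of two bridges from \((j,x)\) to \((j,x+\delta)\) passes through island
\(j+1\) or island \(j-1\). With \(\kappa=q/e\), the corresponding entry of
\(T_aT_b\) is therefore
\[
\kappa\,[\delta_2=b-a]+\kappa\,[\eps_j\delta_1=b-a],
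\]
where the brackets denote truth values. Let \(M=T_0T_1-T_1T_0\). Since \(1\ne-1\)
in \(\Z_q\), the entry of \(M\) for \(\delta=(1,1)\) is \(\kappa(1+\eps_j)\).

The matrix \(M\) is skew-symmetric, so \(M\circ M\) is a symmetric matrix in
\(\wl({\mathfrak R}_\eps)\). It takes both values \(4\kappa^2\) and \(0\) on the
color of the difference \((1,1)\). Apply Lemma \ref{test}.
\end{proof}

\begin{corollary}\label{ringorders}
There are proper JS's of orders \(vq^2\) and \(8v\) for all integers
\(v,q\ge3\).
\end{corollary}

\begin{remark}
It is asked in \cite{KliMR19} whether a proper Jordan configuration can have
only non-proper JS's on its fibers. The model shows that it can. Take \(v\) even,
\(\eps_0=-1\), and all other signs \(+1\). Split each color according to whether
its pairs have both ends, one end or no end in the even islands.

For trivial signs the new colors are the orbits of the group generated by the
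\(t_c\), \(\rho^2\) and \(\tau\). Conjugation by \(O\) then gives a Jordan
configuration with two fibers. The colors inside a fiber do not involve
\(\eps\), so both fibers are non-proper. The matrix \(M\circ M\) distinguishes
islands 0 and 2, so the configuration is proper.
\end{remark}

\section{The model ``Archipelago''}\label{arch}

In this model each island is a copy of a group whose symmetrized colors already
determine an orientation of a cyclic quotient.

\begin{define}
A finite group \(G\) is \emph{chiral} if there are an epimorphism
\(\pi:G\to\Z_l\) with \(l\ge3\) and elements \(g,h\in G\) such that
\[
\pi(g)=1,\qquad \pi(h)=0,\qquad g^{-1}hg\notin\{h,h^{-1}\}.
\]
\end{define}

\begin{examp}\label{chiralex}
\begin{enumerate}
\item Let \(p,q\) be odd primes with \(p\mid q-1\). The non-abelian group
\(\Z_q\rtimes\Z_p\) is chiral. Take a generator \(h\) of \(\Z_q\); then \(g\)
acts on it by a multiplier of order \(p\), which is not \(\pm1\).
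\item Let \(p,q\) be any odd primes and let \(D_p\) be the dihedral group of
order \(2p\). Then \(D_p\times\Z_q\) is chiral. Take \(g=(a,1)\) and
\(h=(b,0)\), where \(a,b\) are distinct reflections.
\item If \(G\) is chiral, then so is \(G\times\Z_s\) for every \(s\ge1\).
\end{enumerate}
\end{examp}

Fix a chiral group \(G\) with \(\pi,l,g,h\) as above, and put
\(\kappa=|\ker\pi|\). For \(w\in G\) let \(P_w\) be the matrix of the relation
\(\{(x,xw)\mid x\in G\}\). Let \(A_w\) be the matrix of the union of this
relation with its transpose. The matrices \(A_w\) form a non-proper JS on \(G\),
which we denote by \(\tilde G\).

\begin{lemma}\label{orient}
Let \(u=h^{-1}g\). Then \((A_hA_u)\circ A_g\) is a positive multiple of \(P_g\).
\end{lemma}
\begin{proof}
The \((x,xw)\)-entry of \(A_hA_u\) counts the factorizations \(w=h'u'\) with
\(h'\in\{h,h^{-1}\}\) and \(u'\in\{u,u^{-1}\}\). For \(w=g\) there is at least
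one. For \(w=g^{-1}\), applying \(\pi\) forces \(u'=u^{-1}\), because \(l\ge3\).
Then \(h'=g^{-1}h^{-1}g\), which is neither \(h\) nor \(h^{-1}\). So there is
none.
\end{proof}

A \emph{chart} is a JS \({\mathfrak B}\) on a set \(\Z_l\times Y\) in which each
relation
\[
\{((s,j),(s\pm t,j))\mid s\in\Z_l,\ j\in Y\},\qquad t\in\Z_l,
\]
is basic. Choose a chart and signs \(\eps_j=\pm1\), \(j\in Y\). Put
\(\Omega=G\times Y\) and
\[
f:\Omega\to\Z_l\times Y,\qquad f(x,j)=(\eps_j\pi(x),j).
\]
The color graph \(\X_\eps\) is defined as follows. Each island \(G\times\{j\}\)
is colored as \(\tilde G\). Two points \(\alpha,\beta\) of different islands get
the color of \(f(\alpha),f(\beta)\) in the chart. We keep the names \(P_w,A_w\)
for the matrices on \(\Omega\) which act in this way on every island.

\begin{proposition}\label{archJS}
\begin{enumerate}
\item \(\X_\eps\) is a JS, and its intersection numbers do not depend on \(\eps\).
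\item The matrix \(P=P_g\) belongs to \(\wl(\X_\eps)\).
\end{enumerate}
\end{proposition}

\begin{proof}
Let \(N\) be the \((0,1)\)-matrix of the map \(f\), with rows indexed by
\(\Omega\). Then \(N^TN=\kappa\identity\). Let \({\mathcal B}\) be the span of
the basic matrices of the chart.

If \(B\) is a color of the chart between islands, then \(NBN^T\) is a basic
matrix of \(\X_\eps\). If \(B\) is a color inside the islands, then \(NBN^T\) is
a sum of matrices \(A_w\), and this sum does not depend on \(\eps\). Hence the
span of \(\X_\eps\) is
\[
\cJ=\langle A_w\mid w\in G\rangle+N{\mathcal B}N^T .
\]

Let \(S\) be the matrix of the shift \((s,j)\mapsto(s+1,j)\). Whatever the signs
are,
\[
(P_w+P_{w^{-1}})N=N(S^{\pi(w)}+S^{-\pi(w)}).
\]
So \(A_wN=NB_w\), where \(B_w\in{\mathcal B}\) is a positive multiple of
\(S^{\pi(w)}+S^{-\pi(w)}\). For \(B,B'\in{\mathcal B}\) this gives
\begin{equation}\label{products}
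A_w*NBN^T=N(B_w*B)N^T,\qquad NBN^T*NB'N^T=\kappa\,N(B*B')N^T .
\end{equation}
The span of the \(A_w\) is closed under \(*\) as well. This proves (a). Part (b)
is Lemma \ref{orient}.
\end{proof}

\begin{theorem}\label{archproper}
Let \(G\) be chiral. For every \(r\ge2\) there is a proper JS of order \(r|G|\).
\end{theorem}

\begin{proof}
First let \(r\ge3\). Take \(Y=\Z_r\) and the chart
\({\mathfrak P}_l\otimes{\mathfrak P}_r\). Let \(C\) be the basic matrix of
\(\X_\eps\) which joins \((x,j)\) and \((y,k)\) when \(k=j\pm1\) and
\(\eps_j\pi(x)=\eps_k\pi(y)\). The matrix \(PCP^T\) is symmetric and lies in
\(\wl(\X_\eps)\). On a pair of color \(C\) its entry is
\begin{equation}\label{compare}
[\eps_j(\pi(x)+1)=\eps_k(\pi(y)+1)]=[\eps_j=\eps_k],
\end{equation}
because \(l\ge3\). By Lemma \ref{test}, \(\X_\eps\) is proper whenever the
products \(\eps_j\eps_{j+1}\) are not all equal. This holds, for instance, if
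exactly one sign is negative.

Now let \(r=2\). Take \(Y=\{1,2\}\) and color the pair \((s,1),(s',2)\) by
\(s-s'\in\Z_l\). This is a chart: its colors are the orbits on unordered pairs
of the group generated by \(S\) and the map \((s,j)\mapsto(-s,3-j)\). Take both
signs \(+1\). Let \(C_a\) be the basic matrix which joins \((x,1)\) and
\((y,2)\) when \(\pi(x)-\pi(y)=a\).

The entry of \(C_0C_1\) at the pair \((x,j),(x',j)\) is
\(\kappa[\pi(x')-\pi(x)=1]\) for \(j=1\), and \(\kappa[\pi(x')-\pi(x)=-1]\) for
\(j=2\). Therefore \(Q=(C_0C_1)\circ P\) equals \(\kappa P\) on the first island
and vanishes on the second. The symmetric matrix \(Q+Q^T\) is not constant on
the color \(A_g\), and Lemma \ref{test} applies.
\end{proof}

\section{The orders of proper Jordan schemes}\label{orders}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Suppose that \(8\mid n\). Then \(n\ne8\), since \(8\) has the form \(2pq\). A
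proper JS of order 16 is constructed in \cite{HanY25}. All larger multiples of 8
are covered by Corollary \ref{ringorders}.

Suppose that \(q^2\mid n\) for an odd prime \(q\). Since \(n\ne q^2,2q^2\), the
same corollary applies.

In the remaining case \(n=2^am\), where \(a\le2\) and \(m\) is odd and
square-free. If \(a\ge1\), the hypothesis excludes \(2\), \(4\), \(2p\), \(4p\)
and \(2pq\). Hence \(n=2pq\cdot r\) with odd primes \(p,q\) and \(r\ge2\). Apply
Theorem \ref{archproper} to \(D_p\times\Z_q\).

If \(a=0\), then \(\gcd(n,\varphi(n))>1\) means that \(n\) has prime divisors
\(p,q\) with \(p\mid q-1\). Since \(n\ne pq\), we have \(n=pq\cdot r\) with
\(r\ge2\). Apply Theorem \ref{archproper} to \(\Z_q\rtimes\Z_p\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Erd\H{o}s \cite{Erd48} proved that the number of \(n\le x\) with
\(\gcd(n,\varphi(n))=1\) is \((e^{-\gamma}+o(1))\,x/\log\log\log x\). By
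Landau's classical estimate, the number of \(n\le x\) of the form \(pq\) or
\(2pq\) is \(O(x\log\log x/\log x)\). Now use (b).
\end{proof}

\section{Prolific and vertex-transitive families}\label{many}

\begin{proposition}\label{count}
Let \(G\) be chiral, \(r\ge3\) and \(n=r|G|\). The number of isomorphism classes
of proper JS's of order \(n\) is at least
\[
\frac{2^r-4}{4r\,n^{|G|}}.
\]
\end{proposition}

\begin{proof}
Use the schemes \(\X_\eps\) with the chart
\({\mathfrak P}_l\otimes{\mathfrak P}_r\). By \eqref{compare}, they are proper
for all but at most four sign vectors \(\eps\). Their colors carry the same
labels, and they have the same intersection numbers.

Consider first an isomorphism \(\X_\eps\to\X_{\eps'}\) which preserves the
labels. It maps islands to islands and induces a symmetry \(\sigma\) of the
\(r\)-gon. By Lemma \ref{orient}, the matrix \(PCP^T\) is given in both schemes
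by the same expression in the basic matrices. So \eqref{compare} shows that
\(\eps'_{\sigma(j)}\eps'_{\sigma(j+1)}=\eps_j\eps_{j+1}\) for all \(j\). For a
given \(\eps\) this leaves at most \(4r\) vectors \(\eps'\).

An arbitrary isomorphism permutes the labels and induces an automorphism of the
common Jordan algebra. This algebra is generated by \(\identity\), the matrices
\(A_w\) with \(w\ne1\), and \(C\). Indeed, \(NN^T\) and the powers of \(C\) span
all \(N(\identity\otimes D)N^T\), where \(D\) is a basic matrix of
\({\mathfrak P}_r\), and \eqref{products} then gives the remaining colors. The
rank is at most \(n\), so at most \(n^{|G|}\) permutations of the labels can
occur.

If two isomorphisms from \(\X_\eps\) induce the same permutation, their targets
are isomorphic with labels preserved. Hence an isomorphism class contains at
most \(4rn^{|G|}\) sign vectors.
\end{proof}

\begin{proposition}\label{cayley}
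If \(G\) and \(H\) are chiral, there is a proper JS on which \(G\times H\) acts
regularly by automorphisms.
\end{proposition}

\begin{proof}
Take \(Y=H\), the chart \({\mathfrak P}_l\otimes\tilde H\), and all signs \(+1\).
Left multiplication by \(G\times H\) preserves every color of \(\X_\eps\).

Denote the data of \(H\) by primed letters. Let \(K\) be the matrix of the
relation \(\pi(x)=\pi(y)\) on \(G\). For \(1\ne w\in H\) the matrix
\(K\otimes A'_w\) is basic. Lemma \ref{orient}, applied to \(H\), shows that
\(K\otimes P'_{g'}\in\wl(\X_\eps)\). Hence \(\wl(\X_\eps)\) contains
\(Q=P(K\otimes P'_{g'})\), which is the matrix of the pairs \((x,j),(y,k)\) with
\[
\pi(y)-\pi(x)=1,\qquad k=jg'.
\]
The pairs with \(\pi(y)-\pi(x)=-1\) and \(k=jg'\) have the same color. Since
\(1\ne-1\) in \(\Z_l\) and \(g'\ne g'^{-1}\), the matrix \(Q+Q^T\) vanishes on
them. Apply Lemma \ref{test}.
\end{proof}

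\begin{proof}[Proof of Theorem \ref{typical}]
Fix \(\delta>0\). Choose a finite set \({\mathcal P}\) of odd primes with
\(\prod_{p\in{\mathcal P}}(1-1/p)<\delta\). For each \(p\in{\mathcal P}\) choose
a finite set \({\mathcal Q}_p\) of primes \(q\equiv1\pmod p\) with
\(\prod_{q\in{\mathcal Q}_p}(1-1/q)<\delta/|{\mathcal P}|\). This is possible
because, by Dirichlet's theorem, the reciprocals of such primes have a divergent
sum. Outside a set of density less than \(2\delta\), every \(n\) is divisible by
some \(pq\) with \(p\in{\mathcal P}\) and \(q\in{\mathcal Q}_p\).

Repeat this choice using only primes which have not occurred yet. We obtain a
constant \(M\) with the following property. Outside a set of density less than
\(4\delta\), every \(n\) is divisible by \(|G|\,|G'|\) for two chiral groups
\(G,G'\) of order at most \(M\).

For such \(n\), part (b) follows from Proposition \ref{cayley} with
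\(H=G'\times\Z_s\). Proposition \ref{count} gives at least
\((2^{n/M}-4)/(4n^{M+1})\) proper schemes, which exceeds \(2^{n/\omega(n)}\) for
large \(n\). Since \(\delta\) was arbitrary, the theorem follows.
\end{proof}

\section{Jordan schemes of prime order}\label{prime}

In this section the relations need not be symmetric. Let
\(A_0=\identity,A_1,\dots,A_d\) be non-zero \((0,1)\)-matrices of order
\(n\ge2\) with sum \(\allone\). Assume that this set is closed under
transposition, that each \(A_a\) has a constant row sum \(k_a\), and that the
complex span \(\cJ\) is closed under \(*\). We call such a system a
\emph{generalized JS}. Every JS and every AS is an example.

\subsection{Minimal projections}

Every matrix in \(\cJ\) has constant diagonal and preserves the orthogonal
complement \(W\) of the all-one vector. The space \(\cJ\) is closed under powers
and under the operation
\[
XYX=2X*(X*Y)-X^2*Y .
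\]

Let \(\cH\) be the real space of Hermitian matrices in \(\cJ\), so that
\(\cJ=\cH\oplus i\cH\). Let \(\cH_0\) consist of the matrices in \(\cH\) with
row sum zero. It has real dimension \(d\), and it has a basis of matrices over
\(\Q(i)\). It contains the orthogonal projection \(E_W=\identity-\frac1n\allone\)
onto \(W\). With each \(X\) it contains the projections onto the eigenspaces of
\(X\) on \(W\).

Call a non-zero projection in \(\cH_0\) \emph{minimal} if it is not a sum of two
non-zero projections in \(\cH_0\). Every projection in \(\cH_0\) is a sum of
pairwise orthogonal minimal ones. In particular, the minimal projections span
\(\cH_0\).

\begin{proposition}\label{projections}
\begin{enumerate}
\item Minimal projections of different ranks are orthogonal.
\item If the minimal projections do not all have the same rank, then \(\cH_0\)
contains a projection \(Z\ne0,E_W\) which commutes with \(\cJ\) and has entries
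in \(\Q(i)\).
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let \(E,F\) be minimal with \(EF\ne0\). Then \(EFE=(EF)(EF)^*\) is a non-zero
element of \(\cH_0\). Its spectral projections for non-zero eigenvalues lie in
\(\cH_0\) and have range inside that of \(E\). By minimality, \(EFE=\lambda E\)
with \(\lambda\ne0\). Hence \(\rk E\le\rk F\), and equality follows by symmetry.

(b) The elements of \(\cH_0\) with the largest number of distinct eigenvalues on
\(W\) form a non-empty open set. Choose such an element \(X\) with entries in
\(\Q(i)\). Its spectral projections \(E_1,\dots,E_t\) on \(W\) are minimal, since
splitting one of them would give an element with more eigenvalues.

Let \(Z_m\) be the sum of those \(E_b\) which have rank \(m\). Then
\(\sum_mZ_m=E_W\). By (a), a minimal projection \(F\) of rank \(m\) satisfies
\(FZ_{m'}=0\) for \(m'\ne m\), and so \(FZ_m=F\). Thus each \(Z_m\) commutes with
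all minimal projections and with \(\allone\), hence with \(\cJ\). Moreover
\(Z_m\ne0\) for every rank \(m\) that occurs.

The characteristic polynomial of \(X\) on \(W\) has coefficients in \(\Q(i)\). So
does the product of \(x-\theta\) over its roots \(\theta\) of multiplicity
exactly \(m\). It follows that \(Z_m=E_W\,\psi(X)\) for some
\(\psi\in\Q(i)[x]\). If two ranks occur, any non-zero \(Z_m\) is as required.
\end{proof}

\begin{proposition}\label{equal}
If all minimal projections have the same rank \(m\), then the generalized JS is
a commutative AS and \(k_1=\dots=k_d=m\).
\end{proposition}

\begin{proof}
Write \(E_W=E_1+\dots+E_t\) with orthogonal minimal projections. Then
\(n-1=mt\). Also \(t\le d\), since the \(E_b\) are linearly independent.

A matrix \(X\in\cH\) agrees on \(W\) with an element of \(\cH_0\). So the
multiplicities of its eigenvalues on \(W\) are divisible by \(m\), and its
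characteristic polynomial \(\chi_X\) on \(W\) is an \(m\)-th power.

The same is true for every \(X\in\cJ\). Indeed, expand
\(\chi_X^{1/m}=x^t+\cdots\) in descending powers of \(x\). The coefficients are
polynomial functions of \(X\), and \(\chi_X\) is an \(m\)-th power exactly when
those of negative degree vanish. A polynomial function which vanishes on \(\cH\)
vanishes on \(\cH\oplus i\cH\).

For \(a\ge1\) the matrix \(A_a\) has trace zero, so its trace on \(W\) is
\(-k_a\). By the previous paragraph, this trace is \(m\) times a sum of
eigenvalues of \(A_a\). Thus \(k_a/m\) is a rational algebraic integer, and
\(m\mid k_a\). Therefore
\[
n-1=k_1+\dots+k_d\ge md\ge mt=n-1 .
\]
Equality holds throughout. So \(k_a=m\) for all \(a\ge1\), and \(t=d\). Hence
\(\cJ\) is spanned by \(\allone,E_1,\dots,E_t\) and is a commutative matrix
algebra.
\end{proof}

\subsection{The arithmetic obstruction}

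\begin{proposition}\label{rational}
Let \(n=p\) be an odd prime.
\begin{enumerate}
\item The characteristic polynomial of \(A_a\) is congruent to \((x-k_a)^p\)
modulo \(p\).
\item If a projection \(Z\in\cH_0\) commutes with \(\cJ\) and has entries in
\(\Q(i)\), then \(Z=0\) or \(Z=E_W\).
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Every power of \(A_a\) is an integer matrix with constant diagonal. So its
trace is divisible by \(p\). Let \(\theta_1,\dots,\theta_s\) be the distinct
eigenvalues of \(A_a\) over the algebraic closure of \({\mathbb F}_p\), with
multiplicities \(\mu_1,\dots,\mu_s\). Then \(\sum_b\mu_b\theta_b^j=0\) for
\(0\le j<s\). The Vandermonde determinant is non-zero, so \(p\) divides every
\(\mu_b\). As \(\sum_b\mu_b=p\), there is only one eigenvalue, and it must be
\(k_a\).

(b) Let \(R\) be the rank of \(Z\), and write \(Z=\sum_az_aA_a\). Then
\[
\tr(ZA_a^T)=p\,k_az_a .
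\]
The range of \(Z\) is invariant under \(A_a^T\), so the left side is a sum of
\(R\) eigenvalues of \(A_a\). It is an algebraic integer in \(\Q(i)\), and hence
lies in \(\Z[i]\). By (a), it is congruent to \(Rk_a\) modulo every prime ideal
above \(p\). Since \(p\) is unramified in \(\Z[i]\), we get
\[
p\,k_az_a\equiv Rk_a\pmod{p\Z[i]}.
\]

Let \({\mathfrak o}\) be the ring of fractions with numerator in \(\Z[i]\) and
denominator a rational integer prime to \(p\). As \(0<k_a<p\), we have
\(z_a-R/p\in{\mathfrak o}\) for all \(a\). In other words,
\[
Z=\frac Rp\,\allone+L,\qquad\text{where \(L\) has entries in }{\mathfrak o}.
\]
We have \(Z\allone=\allone Z=0\), and in particular \(\allone L=-R\allone\). Hence
\[
\frac Rp\,\allone+L=Z^2=ZL=-\frac{R^2}{p}\,\allone+L^2 .
\]
Thus \(\frac{R(R+1)}p\allone=L^2-L\) has entries in \({\mathfrak o}\), and so
\(p\mid R(R+1)\). Since \(0\le R\le p-1\), either \(R=0\) or \(R=p-1\).
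\end{proof}

\begin{theorem}\label{primetheorem}
Every generalized JS of prime order is a commutative AS with \(k_1=\dots=k_d\).
\end{theorem}

\begin{proof}
The order 2 is trivial. For an odd prime, Propositions \ref{projections}(b) and
\ref{rational}(b) show that all minimal projections have the same rank. Apply
Proposition \ref{equal}.
\end{proof}

This contains Theorem \ref{main}(a). It also has a consequence for Jordan
stabilization, the procedure which computes the coarsest Jordan configuration
refining a given graph.

\begin{corollary}
Let \(\Gamma\) be a graph of prime order. If Jordan stabilization does not split
the vertex set of \(\Gamma\), then it returns the Weisfeiler--Leman closure of
\(\Gamma\).
\end{corollary}
\begin{proof}
The Jordan closure is always contained in the Weisfeiler--Leman closure. Here it
is a JS, so by Theorem \ref{primetheorem} it is itself a coherent algebra.
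\end{proof}

\section{Historical remarks}\label{history}

\begin{itemize}
\item For association schemes, Theorem \ref{primetheorem} is due to Hanaki and
Uno \cite{HanU06}. They start from Hanaki's theorem \cite{Han02} that the modular
adjacency algebra is local. They then show that all non-trivial irreducible
characters are algebraically conjugate, and they finish with the Frame number.
Proposition \ref{rational} follows the ideas of their first two steps.
Proposition \ref{equal} is the Jordan counterpart of their last step; see also
\cite{Bla10}.

Their theorem cannot be applied to a JS directly. The associative algebra
generated by a JS need not have a basis of \((0,1)\)-matrices, and its coherent
closure need not be homogeneous. In our proof, minimal projections replace the
characters, and a dimension count replaces the Frame number. Proposition
\ref{projections}(a) is a standard fact about formally real Jordan algebras.

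\item The idea of changing a non-proper scheme locally while keeping its
intersection numbers comes from the model ``island and continent'' of
\cite{KliMR19}. We have borrowed the words ``island'' and ``bridge'' from there.
The closure of the rank 5 schemes obtained in that model is inhomogeneous, in
contrast with Proposition \ref{cayley}.

\item The bridges of Section \ref{ring} are built from parallel classes, as in
the constructions of Wallis \cite{Wal71} and Fon-Der-Flaass \cite{FDF02}. These
were first applied to JS's in \cite{KliMR19,MuzRK22}. Conjugation by an
orthogonal matrix is the device behind Godsil--McKay switching \cite{GodM82}.
The entrywise square of a commutator is used as a test of properness by Suda
\cite{Sud26}.

\item The gluing in Section \ref{arch} is modeled on the wedge product of
association schemes \cite{Muz09}. The extra freedom to reverse each island is
specific to the Jordan product.

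\item Non-symmetric Jordan schemes are studied in \cite{MuzRK22} and by
Muzychuk, Pech and Woldar \cite{MuzPW26}. They need not be regular, but a
non-regular one has even order \cite[Proposition 2.2]{MuzRK22}. So Theorem
\ref{primetheorem} covers all of them when the prime is odd.
\end{itemize}

\section{Concluding discussion}\label{discussion}

\begin{itemize}
\item Theorem \ref{main} does not decide every order. It says nothing about the
numbers \(pq\) and \(2pq\), or about composite \(n\) with
\(\gcd(n,\varphi(n))=1\). Both answers occur among these numbers. There are no
proper JS's of orders 6, 8, 9, 10, and there are proper JS's of orders 15, 42, 51
\cite{KliMR19} and 26 \cite{Sud26}. The orders 12 and 14 are not settled here.

\item For prime powers only one exponent is left. There is no proper JS of order
\(p\), and there is one of order \(p^a\) for every \(a\ge3\), except for
\(p^a=8\). As far as we know, it is open even whether every AS of order \(p^2\)
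is commutative; see \cite{HanHU08}.

\item The upper bound in Theorem \ref{main}(c) comes from the orders for which
every group is cyclic. The lower bound for the number of missing orders comes
from the primes and is about \(x/\log x\). We do not know which bound is closer
to the truth. A natural test is whether there is a constant \(K\) such that
every integer with at least \(K\) prime factors is the order of a proper JS. By
Theorem \ref{main}(b), only odd square-free integers need to be considered.
\end{itemize}

\end{document}
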